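\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\del}{\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Rigid currents and semi-positive divisors]
{Rigid currents and semi-positivity for effective divisors of numerical dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32J25; Secondary 32U05, 32U40, 14C20}
\keywords{Semi-positive line bundles; rigid currents; numerical dimension one; Ueda theory}

\begin{abstract}
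We prove a dichotomy for an effective nef divisor $D$ of numerical dimension one on a compact K\"ahler manifold. Either the current of integration along $D$ is the only closed positive current in its class, or the line bundle $[D]$ is semi-positive and unitary flat near $D$. This follows from a local theorem, valid on non-compact K\"ahler manifolds and on all complex surfaces: flatness near $D$ is forced by a single unbounded plurisubharmonic function of at most logarithmic growth on a punctured neighborhood of $D$. No regularity or properness of this function is assumed. The proof combines a Bochner identity for weighted harmonic $1$-forms with potential theory on transversal discs.
\end{abstract}

\maketitle

\section{Introduction}

Consider an effective nef divisor $D$ on a compact K\"ahler manifold $X$, and denote its support by $Y$. The class $c_1(D)$ always contains the current of integration $T_D$. At one extreme it contains no other closed positive current, and is then called \emph{rigid} (see \cite{SSV,LX}). At the other extreme it contains a smooth semi-positive form, that is, the line bundle $[D]$ is \emph{semi-positive}. This paper shows that nothing lies between these extremes when the numerical dimension ${\rm nd}(D)$ is one, i.e.\ when $c_1(D)\neq0$ and $c_1(D)^2=0$ in real cohomology.

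Both extremes occur. Rigidity was found by Demailly, Peternell and Schneider \cite[Example 1.7]{DPS} on a ruled surface. Koike \cite{K1,K2} extended it, by means of Ueda's theorems \cite{U1,U2}, to curves of finite Ueda type and to certain cycles of curves. On the semi-positive side, following Brunella \cite{B} and his own work \cite{K3} on smooth hypersurfaces, Koike proved in \cite[Theorem 1.1]{K4} that $[D]$ is semi-positive if and only if it is unitary flat on a neighborhood of $Y$. His proof studies the level sets of a smooth potential. Our first result replaces the smooth form by an arbitrary current.

\begin{theorem}\label{thm:compact}
Let $X$ be a connected compact K\"ahler manifold and $D$ an effective nef divisor with ${\rm nd}(D)=1$ and support $Y$. The following are equivalent.\\
$(i)$ $[D]$ is semi-positive.\\
$(ii)$ $[D]$ is unitary flat on a neighborhood of $Y$.\\
$(iii)$ $c_1(D)$ contains a closed positive current different from $T_D$.
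\end{theorem}

Thus either $[D]$ has a smooth semi-positive metric, or its canonical singular metric is, up to a constant, the only singular metric of semi-positive curvature.

For non-compact $X$, even the implication $(i)\Rightarrow(ii)$ was left open in \cite[Theorem 1.3]{K4}, where a second alternative appears. For a smooth curve in a non-compact surface this implication is a conjecture of Koike and Ogawa \cite{KO}, recalled in \cite[\S2]{CFSTZ}. We deduce Theorem \ref{thm:compact} from a local statement which settles these cases too. Its numerical hypothesis is explained in Definition \ref{def:num}. It holds if $c_1^{\mathbb R}([D]|_Y)=0$, and also under the assumptions of \cite[Theorem 1.3]{K4}.

\begin{theorem}\label{thm:local}
Let $X$ be a K\"ahler manifold of dimension $n\ge2$, or any complex surface. Let $D$ be an effective divisor with compact connected support $Y$ which is numerically trivial on $Y$. The following are equivalent.\\
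$(i)$ $[D]$ is semi-positive.\\
$(ii)$ $[D]$ is unitary flat on a neighborhood of $Y$.\\
$(iii)$ For some neighborhood $V$ of $Y$ there is a plurisubharmonic function $\psi$ on $V\setminus Y$ which is not bounded above near $Y$ and satisfies $\psi\le C(1+|\log {\rm dist}(\cdot,Y)|)$.\\
$(iv)$ $Y$ has a fundamental system of locally pseudoconvex neighborhoods.
\end{theorem}

Two special situations had been studied before. For suspensions of non-linearizable germs with an irrationally indifferent fixed point over an elliptic curve, Koike and Ogawa \cite[Theorem 1.5]{KO} showed that continuous plurisubharmonic functions are bounded above near $Y$, with no growth condition. When $Y$ is a section of a holomorphic submersion and has unitary flat normal bundle, Koike and Takakura \cite{KT} showed that $(iv)$ yields a holomorphic tubular neighborhood, with no K\"ahler condition. Theorem \ref{thm:local} needs neither a foliation nor a submersion, and $Y$ may be singular.

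For smooth metrics and smooth $Y$, we can drop the K\"ahler condition on the ambient manifold in every dimension.

\begin{theorem}\label{thm:nonkahler}
Let $Y$ be a connected compact non-singular hypersurface of a complex manifold $X$. Assume that $Y$ is K\"ahler and that $c_1^{\mathbb R}(N_{Y/X})=0$. Then $[Y]$ is semi-positive if and only if it is unitary flat near $Y$.
\end{theorem}

The main work is the implication $(iii)\Rightarrow(ii)$ of Theorem \ref{thm:local}. The difficulty is that $\psi$ need not tend to $+\infty$ along $Y$. Its sublevel sets may accumulate on $Y$, so that its level sets need not bound neighborhoods of $Y$. We therefore use $\psi$ only as a weight. We take a closed $1$-form which measures the angle around $D$, and replace it by its harmonic representative $B$ for the weight $\psi^2$. A Bochner identity shows that the conjugate form $\psi^2B^c$ is exact, say equal to $dG$. On a disc transversal to $Y$, the function $G$ behaves like the potential of a circular slit map, and it stays large near $Y$ even where $\psi$ vanishes. This produces a closed positive current whose support separates $Y$ from the outside, and hence a pseudoconvex neighborhood of $Y$. Its Green function with pole along $D$ turns out to be pluriharmonic.

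Combining Stokes' theorem with the Hodge--Riemann relations to prove pluriharmonicity is a classical device; see \cite{GR,NR}. The Green function argument is in the spirit of the variation of Robin constants \cite{LY}.

In \S2 we fix the setting. The analysis is carried out in \S3, and the theorems are proved in \S4. In \S5 we discuss examples and what remains open.

\section{Preliminaries}

\subsection{Notation and conventions}
For a real $1$-form $B$ put $B^c=\sqrt{-1}(B^{0,1}-B^{1,0})$, and let $d^cf=(df)^c$. Then $(B^c)^c=-B$ and $d^c\log|z|=d\arg z$. We abbreviate ``plurisubharmonic'' to ``psh''. A line bundle is unitary flat exactly when it has a smooth metric of zero curvature.

We write $\omega$ for a K\"ahler form and put $\Omega=\omega^{n-2}$. Norms, the Laplacian $\Delta$ and integrals of functions refer to $\omega$, and $\|\cdot\|$ is the $L^2$ norm. For real $1$-forms $A,B$ and a real $(1,1)$-form $P$ we have, with positive constants $c_n,c_n'$,
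\begin{gather}
P^2\wedge\Omega=-c_n|P|^2\omega^n\quad\text{if }P\wedge\omega^{n-1}=0,\label{eq:HR}\\
A\wedge A^c\wedge B\wedge B^c\wedge\Omega=c_n'|A^{1,0}\wedge B^{1,0}|^2\omega^n.\label{eq:wedge}
\end{gather}
Moreover ${\rm div}\,B=0$ if and only if $dB^c\wedge\omega^{n-1}=0$.

\subsection{Numerical triviality and the standing setting}\label{ss:setting}

\begin{definition}\label{def:num}
An effective divisor $D$ with compact support $Y$ is \emph{numerically trivial on $Y$} if, for some log resolution $\mu$ of $Y$ by blow-ups with centers over $Y$, the class $\mu^*c_1^{\mathbb R}(D)$ vanishes on every irreducible component of $\mu^{-1}(Y)$.
\end{definition}

On a surface this means that $D$ has degree zero on each component of $Y$. The condition also holds in the following two cases.

First, let $X$ be compact K\"ahler and $D$ nef with ${\rm nd}(D)=1$. The restrictions of $\mu^*c_1(D)$ to the components of $\mu^*D$ are nef, and a positive combination of their degrees is zero. Hence they vanish.

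Second, let $\theta\ge0$ be a smooth curvature form of $[D]$ with $\int_D\theta\wedge\Omega=0$, as in \cite[Theorem 1.3]{K4}. Then $\theta$ pulls back to zero on a resolution of $Y$. Germs of curves in $Y$ lift to this resolution after a ramified base change, so $\mu^*\theta$ vanishes on each component of $\mu^{-1}(Y)$.

\smallskip
Throughout \S3, $X$ is K\"ahler of dimension $n\geq 2$. The divisor $D=\sum m_\nu Y_\nu$ has compact connected simple normal crossing support $Y$, and $c_1^{\mathbb R}(D)|_{Y_\nu}=0$ for all $\nu$. Let $\sigma_\nu$ be the canonical section of $[Y_\nu]$. Fix smooth metrics and put
\[
\ell_\nu=-\log|\sigma_\nu|,\qquad \theta_\nu=dd^c\ell_\nu+2\pi T_{Y_\nu},\qquad
\ell=\sum m_\nu\ell_\nu,\qquad\theta=\sum m_\nu\theta_\nu .
\]
The forms $\theta_\nu$ are smooth. Let $r$ be the distance to $Y$. In an \emph{adapted chart}, $D$ is given by $\prod z_i^{m_i}=0$, and $r$ is comparable to $\min|z_i|$.

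We work in a small fixed neighborhood of $Y$. For large $s$, the set $V_s=\{\ell>s\}\cup Y$ is a connected, relatively compact, smoothly bounded neighborhood of $Y$. Moreover $\ell\colon V_s\setminus Y\to(s,\infty)$ is a trivial fibration with connected fibers \cite[Lemma 3.2]{K4}. We fix $V=V_{s_0}$ with $s_0\ge 1$ large.

\subsection{Standard results}
We use basic pluripotential theory as in \cite{D}, and in particular the following facts.
\begin{itemize}
\item[(F1)] (Skoda) If a quasi-psh function $\vp$ has zero Lelong numbers, then $e^{-k\vp}\in L^1_{\rm loc}$ for all $k>0$.
\item[(F2)] (Skoda--El Mir) A closed positive current of locally finite mass near an analytic set extends by zero to a closed positive current across it.
\item[(F3)] (Demailly; see \cite[Theorem 2]{BK}) Let $\vp$ be locally bounded and quasi-psh with $dd^c\vp\ge\gamma$, where $\gamma$ is continuous, and let $\ve>0$. On a relatively compact open set, $\vp$ is a decreasing limit of smooth functions $\vp_j$ with $dd^c\vp_j\ge\gamma-\ve\omega$.
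\item[(F4)] The complement of the support of a closed positive $(1,1)$-current is locally pseudoconvex \cite{FS}.
\item[(F5)] A relatively compact locally pseudoconvex domain in a K\"ahler manifold has a smooth exhaustion $\Phi$ with $dd^c\Phi\ge-C\omega$. One applies Richberg's regularization to minus the logarithm of the boundary distance \cite{E}.
\end{itemize}

\section{Preparatory results}

\subsection{Green functions of pseudoconvex neighborhoods}
Let $W$ be a smoothly bounded relatively compact neighborhood of $Y$. Suppose that $\Phi-{\rm const}$ is a defining function of $W$. Let $u=\ell+f$ with $f\in C^\infty(\overline W)$ and $u=0$ on $\del W$. Write $du=-a\,d\Phi$ along $\del W$, and put $\theta_u=\theta+dd^cf$. Since $dd^cu=\theta_u-2\pi T_D$ and $\int_D\theta_u\wedge\Omega=0$, Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\int_W\theta_u^2\wedge\Omega=\int_{\del W}d^cu\wedge dd^cu\wedge\Omega
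=\int_{\del W}a^2\,d^c\Phi\wedge dd^c\Phi\wedge\Omega .
\end{equation}
The \emph{Green function} of $W$ is the unique such $u$ with $\theta_u\wedge\omega^{n-1}=0$.

\begin{proposition}\label{prop:green}
If $W\Subset V$ is a connected locally pseudoconvex neighborhood of $Y$, then $[D]|_W$ is unitary flat.
\end{proposition}

\begin{proof}
Take $\Phi$ as in (F5). For large regular values $s$, let $W_s$ be the component of $\{\Phi<s\}$ containing $Y$, and let $u_s=\ell+f_s$ be its Green function. By the maximum principle, $u_s$ is positive, increases with $s$, and is bounded by the Green function of $V$. So $\Lambda(s)=\int_Df_s\,\omega^{n-1}$ is increasing and bounded.

For $s'>s$, Green's formula gives
\[
2\pi(\Lambda(s')-\Lambda(s))=\int_{\del W_s}u_{s'}\,a\,d^c\Phi\wedge\omega^{n-1}.
\]
Letting $s'\downarrow s$, we obtain Hadamard's formula $2\pi\Lambda'(s)=\int_{\del W_s}a^2d^c\Phi\wedge\omega^{n-1}$. Hence \eqref{eq:HR}, \eqref{eq:stokes} and $dd^c\Phi\ge-C\omega$ yield
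\[
\int_{W_s}|\theta+dd^cf_s|^2\le C\Lambda'(s).
\]
Almost every value is regular and $\Lambda$ is bounded, so $\Lambda'(s_j)\to0$ for some sequence $s_j\to\infty$. By Harnack's theorem $f_{s_j}$ converges in $C^\infty_{\rm loc}(W)$. Its limit $f$ satisfies $\theta+dd^cf=0$.
\end{proof}

\subsection{An angular form around the divisor}

\begin{lemma}\label{lem:eta}
If $s_0$ is large, there is a smooth closed real $1$-form $\eta$ on $\overline V\setminus Y$ with the following properties, where $b=\eta^{1,0}$.\\
$(a)$ In adapted charts, $\eta-\sum m_i\,d\arg z_i$ is smooth. In particular $\theta=d(\eta+d^c\ell)$ is exact on $V$.\\
$(b)$ $|\zeta\wedge\eta\wedge d\eta^c\wedge\Omega|\le C(|\zeta|+|\zeta^{1,0}\wedge b|)$ for all real covectors $\zeta$.\\
$(c)$ Near $Y$ there is a function $\tilde\ell$, locally Lipschitz off $Y$, such that $\tilde\ell-\ell$ is bounded and $\int_{N\le\tilde\ell\le2N}|\del\tilde\ell\wedge b|^2\le C$ for all large $N$.
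\end{lemma}

\begin{proof}
Write $\theta|_{Y_\nu}=-dd^cp_\nu$. The difference $p_\nu-p_\mu$ is pluriharmonic on the compact manifold $Y_\nu\cap Y_\mu$, hence locally constant.

Cover $Y$ by small adapted polydiscs $U_j$. On $U_j$ write $\ell=-\log|\tau_j|+\vp_j$, where $\tau_j$ defines $D$. On $Y_\nu\cap U_j$, the function $\vp_j+p_\nu$ is a constant plus the real part of a holomorphic function vanishing at the center. These holomorphic functions agree on the intersections of the branches, so they extend to one holomorphic function on $U_j$. Multiplying $\tau_j$ by a unit, we may thus assume that $\vp_j+p_\nu$ is constant on each $Y_\nu\cap U_j$.

Then $\tau_j/\tau_k$ is locally constant on $Y$. So near $Y$ we have $d\log(\tau_j/\tau_k)=df_{jk}$ for a cocycle of holomorphic functions $f_{jk}$ vanishing on $Y$. With a partition of unity $\{\varrho_k\}$, put $f_j=\sum_k\varrho_kf_{jk}$. The forms $d\log\tau_j-df_j$ glue to a closed form, which we write as $-\xi+\sqrt{-1}\eta$ with $\xi,\eta$ real. This gives $(a)$. The $(0,1)$-part of this form is $O(r)$, so $\xi^{1,0}=-\sqrt{-1}\,b+O(r)$.

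For $(b)$, consider a point where $|z_1|=\min|z_i|$. Write $f_{jk}=z_1F$, where $F$ is divisible by the other $z_i$. We have
\[
m_1dz_1=z_1\Bigl(2\sqrt{-1}\,b-\sum_{i>1}m_i\frac{dz_i}{z_i}+O(1)\Bigr),
\]
and therefore $\del f_{jk}=O(r)\,b+O(r)$. Consequently
\[
d\eta^c=-dd^c\,{\rm Im}f_j={\rm Re}(b\wedge e)+O(r)
\]
with a $(0,1)$-form $e=O(r)$. Since $|b|\le C/r$ and $\zeta\wedge\eta\wedge b\wedge e\wedge\Omega=\zeta^{1,0}\wedge\bar b\wedge b\wedge e\wedge\Omega$, we get $(b)$.

For $(c)$, note that the smooth closed form $\xi-d\ell$ restricts to $dp_\nu$ on $Y_\nu$. Hence it equals $dq_\nu$ on a tubular neighborhood of $Y_\nu$, with $q_\nu$ smooth and bounded. Let $L_\nu=\max(\ell_\nu-C,0)$, with $C$ so large that $L_\nu$ is supported in that neighborhood. Near $Y$ put $\chi_\nu=L_\nu/\sum_\mu L_\mu$ and $\tilde\ell=\ell+\sum\chi_\nu q_\nu$. Then $d\tilde\ell=\xi+\sum q_\nu d\chi_\nu$, and $\sum L_\mu$ is comparable to $\ell$. In an adapted chart this gives
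\[
|\del\tilde\ell\wedge b|\le C+\frac C\ell\Bigl(\sum_{i\ne j}\frac1{|z_iz_j|}+\sum_i\frac1{|z_i|}\Bigr).
\]
On $\{\tilde\ell\le 2N\}$ we have $|z_i|\ge e^{-CN}$. So the square of the bracket has integral $O(N^2)$ there, and $(c)$ follows.
\end{proof}

\subsection{Plurisubharmonic weights}
Fix $s_1>s_0$ and put $V'=V_{s_1}$. A \emph{weight} is a psh function $\psi\ge0$ on $V\setminus Y$ such that $\psi\not\equiv0$, $\psi\le C\ell$, and $\psi=0$ outside a compact subset of $V'$.

\begin{lemma}\label{lem:poles}
After multiplying a weight $\psi$ by a positive constant, $\vp=\psi-\ell$ is quasi-psh on $V$ with zero Lelong numbers. In particular $\psi\le\ell+C$, and $\int_{\psi\le s}|\eta|^2<\infty$ for every $s$.
\end{lemma}

\begin{proof}
The function $\psi-C\ell$ extends to a quasi-psh function on $V$. Hence $dd^c\psi=T-2\pi\sum a_\nu T_{Y_\nu}$, where $T$ is closed, positive, compactly supported, and has no mass on $Y$.

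Let $M$ be smooth and convex, constant on $(-\infty,-1]$, with $M(x)=x$ for $x\ge0$. The form $\theta_\nu+dd^cM(j-\ell_\nu)$ is $\ge-C\omega$ and vanishes where $\ell_\nu\le j$. Letting $j\to\infty$, we get $\int T\wedge\theta_\nu\wedge\Omega\ge0$.

The matrix $I_{\mu\nu}=\int_{Y_\mu}\theta_\nu\wedge\Omega$ is symmetric and annihilates $(m_\nu)$. For $\mu\ne\nu$ its entry is positive if $Y_\mu$ meets $Y_\nu$, and zero otherwise. By Stokes' theorem, $\sum_\mu a_\mu I_{\mu\nu}\ge0$ for all $\nu$. The sum of these numbers with coefficients $m_\nu$ is zero, so all of them vanish.

Let $c=\max a_\nu/m_\nu$. The relation $\sum_\mu(cm_\mu-a_\mu)I_{\mu\nu}=0$ shows that if the maximum is attained at $Y_\nu$, then it is attained at every component meeting $Y_\nu$. Thus $a_\nu=cm_\nu$ for all $\nu$. We have $T\neq0$, since otherwise $\psi$ would be pluriharmonic and hence zero. Integrating $dd^c\psi\wedge\omega^{n-1}$ gives $c>0$. Normalize $c=1$. Then $dd^c\vp=T-\theta$.

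Now apply the same argument on the blow-up of a point $y\in Y$. The constant is again $1$, as one sees along the strict transform of $Y$. So the pull-back of $\vp$ has zero generic Lelong number along the exceptional divisor. This number is the Lelong number of $\vp$ at $y$. Off $Y$, the function $\vp$ is locally bounded.

Finally, on $\{\psi\le s\}$ we have $|\eta|^2\le Ce^{2\ell}\le Ce^{2s}e^{-2\vp}$, which is integrable by (F1).
\end{proof}

For the rest of \S3 we fix a weight $\psi$, normalized as in Lemma \ref{lem:poles}.

\begin{lemma}\label{lem:energy}
$\int_V|\del\psi\wedge b|^2<\infty$.
\end{lemma}

\begin{proof}
Let $\Theta=\eta\wedge\eta^c\wedge\Omega$. Let $h=H(\tilde\ell/N)$ near $Y$ and $h=1$ elsewhere, where $H$ decreases from $1$ to $0$ on $[1,2]$. Since $\psi\le CN$ on the support of $h$, Lemma \ref{lem:eta} $(c)$ bounds $\|\psi\,\del h\wedge b\|$ independently of $N$. From $d\psi\wedge d^c\psi\le dd^c(\psi^2/2)$ we get
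\[
\int h^2d\psi\wedge d^c\psi\wedge\Theta\le\int\psi\,d^c\psi\wedge\bigl(2h\,dh\wedge\Theta-h^2\eta\wedge d\eta^c\wedge\Omega\bigr).
\]
Put $J=\|h\,\del\psi\wedge b\|$, which is finite because $\psi\in W^{1,2}_{\rm loc}(V\setminus Y)$. By \eqref{eq:wedge}, the Cauchy--Schwarz inequality and Lemma \ref{lem:eta} $(b)$,
\[
J^2\le CJ\bigl(\|\psi\,\del h\wedge b\|+\|\psi\|\bigr)+C\int\psi|d\psi| .
\]
As $\psi$ is a difference of quasi-psh functions, it lies in every $L^p$, and $d\psi\in L^p$ for $p<2$. So $J$ is bounded as $N\to\infty$.
\end{proof}

\begin{lemma}\label{lem:smooth}
There is $C_0$ such that for each $t\ge2$ there are functions $u_k\in C^\infty(\overline V\setminus Y)$, converging to $\psi$ almost everywhere, with the following properties.\\
$(a)$ $u_k=0$ outside $V'$, and $u_k-2\ell$ is constant near $Y$.\\
$(b)$ $\max(\psi-1/k,0)\le u_k\le C_0\ell$.\\
$(c)$ $dd^cu_k\ge-\min\bigl(C_0,(1+u_k)/k\bigr)\,\omega$ on $V\setminus Y$.\\
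$(d)$ $\limsup_k\int_{t\le u_k\le2t}|\del u_k\wedge b|^2\le\int_{\psi>t-1}|\del\psi\wedge b|^2$.
\end{lemma}

\begin{proof}
For small $\ve>0$ choose a smooth convex function $\lambda$ as follows. It vanishes on $(-\infty,1/\ve]$. It has slope $\ve$ from the point $1/\ve+1$ until it reaches the value $1/\ve$. It has slope $2$ near $+\infty$. Then $\lambda'\le\min(2,2\ve(1+\lambda))$.

The function $\psi_\ve=\max(\psi,\lambda(\ell))$ satisfies $dd^c\psi_\ve\ge-C\lambda'(\ell)\omega$. For large $S$, it equals $\lambda(\ell)$ outside $M=\{s_1\le\ell\le S\}$ and near $\del M$. By (F3), near $M$ it is a decreasing limit of smooth functions $w_j$ with $dd^cw_j\ge-(C\lambda'(\ell)+\ve)\omega$. By Dini's theorem, $w_j\le\lambda(\ell)+\epsilon_j$ near $\del M$ with $\epsilon_j\downarrow0$, and $w_j\le 2\ell+C$ on $M$ for large $j$.

Take the regularized maximum, with parameter $\epsilon_j$, of $w_j-3\epsilon_j$ and $\lambda(\ell)$, and extend it by $\lambda(\ell)$ outside $M$. The resulting functions $\tilde w_j$ satisfy $(a)$--$(c)$ when $\ve$ is small and $j$ is large. They are uniformly bounded and uniformly quasi-psh on $M$. They converge pointwise to $\psi_\ve$ and are $\ge\psi_\ve-3\epsilon_j$. Hence they converge in $W^{1,2}(M)$, and for $1/\ve>2t+1$ we obtain
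\[
\limsup_j\int_{t\le\tilde w_j\le2t}|\del\tilde w_j\wedge b|^2\le\int_{\psi>t-1}|\del\psi\wedge b|^2+\ve^2\int_{0<\lambda(\ell)<2t+1}|\del\ell\wedge b|^2 .
\]
By Lemma \ref{lem:eta} $(a)$ we have $|\del\ell\wedge b|\le C/r$. Also $\int_{s<\ell<s+1}r^{-2}\le C$ uniformly in $s$. So the last term is $O(\ve t)$. Now let $\ve\to0$ and take a diagonal sequence.
\end{proof}

The next estimate will give bounds independent of $t$ and $k$.

\begin{lemma}\label{lem:osc}
Let $u\in C^\infty(\overline V\setminus Y)$ satisfy $0\le u\le C_0\ell$ and $dd^cu\ge-C_0\omega$. Let $g,w$ be $C^1$ functions on $[0,\infty)$ such that $g$ is nondecreasing, $0<g(s)\le C_0(1+s)$, $0\le w\le g^2$ and $|w'|\le C_0g$. Then
\[
\Bigl|\int w(u)\langle\eta,dv\rangle\Bigr|\le C\|g(u)\,dv\|\qquad\text{for all }v\in C_c^\infty(V\setminus Y),
\]
where $C$ depends on $u,g,w$ only through $C_0$.
\end{lemma}

\begin{proof}
Denote by $\osc_\rho$ the oscillation on the circle $|\zeta|=\rho$ in $\mathbb C$. For $p\neq 0$ we have $\osc_\rho\log|\zeta-p|=\log\frac{\rho+|p|}{|\rho-|p||}$, whose norm in $L^2(d\rho/\rho)$ is finite and independent of $p$. By Minkowski's inequality, a compactly supported difference $U$ of subharmonic functions therefore satisfies
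\begin{equation}\label{eq:osc}
\Bigl(\int_0^\infty(\osc_\rho U)^2\,\frac{d\rho}\rho\Bigr)^{1/2}\le C\,|\Delta U|(\mathbb C).
\end{equation}

A bounded form in place of $\eta$ contributes at most $C\|g(u)\|\,\|g(u)dv\|$, and $\|g(u)\|\le C$. So it suffices to treat $\varrho\,d\arg z_1$ in place of $\eta$, where $\varrho$ is a cut-off function in a small adapted chart centered on $\{z_1=0\}$.

Let $(1,\nu(x))$ be the $\omega$-normal vector to $\{z_1=0\}$ at $(0,x)$. Use the smooth coordinates $(x,\zeta)$ given by $z=(\zeta,x+\zeta\nu(x))$, and write $\zeta=\rho e^{\sqrt{-1}\alpha}$. The discs $\Delta_x=\{x={\rm const}\}$ are holomorphic. The vector field dual to $d\arg z_1$ is a smooth function of $x$ times $\rho^{-2}\del_\alpha$, up to a bounded error. Thus, with respect to Lebesgue measure in $(x,\zeta)$, the integrand is
\[
w(u)\bigl(c(x)\varrho_1(\rho)\rho^{-2}\del_\alpha v+O(|dv|)\bigr),
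\]
where $c$ and $\varrho_1$ are smooth and compactly supported. The error term is estimated as before.

Since $\oint\del_\alpha v\,d\alpha=0$, on each circle we may subtract from $w(u)$ the constant $w(\min u)$. This gives
\[
\Bigl|\oint w(u)\del_\alpha v\,d\alpha\Bigr|\le C\rho\,(\osc_\rho u)\oint g(u)|dv|\,d\alpha .
\]
By the Cauchy--Schwarz inequality, it remains to bound $\iint(\osc_\rho u)^2\,dx\,d\rho/\rho$.

On $\Delta_x$, the functions $u-C_0\ell$ and $-\ell$ are negative, with Laplacian $\ge-C$ and with $L^1$ norm at most $C\|\ell\|_{L^1(\Delta_x)}$. Apply \eqref{eq:osc} to a radial cut-off of $u$. The integral in $\rho$ is then at most $C\|\ell\|^2_{L^1(\Delta_x)}$, which is integrable in $x$.
\end{proof}

\subsection{Weighted harmonic forms and their conjugates}
For a smooth function $g$ and a real $1$-form $B$, put
\[
\Xi=g\,dB^c+dg\wedge B^c+B\wedge d^cg,\qquad
\Gamma=g^2B^c\wedge dB^c+2g\,B\wedge d^cg\wedge B^c .
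\]
Then $g\,\Xi^{1,1}=(d(g^2B^c))^{1,1}$ and $\Xi^{2,0}=-\sqrt{-1}\,g\,(dB)^{2,0}$. We have
\[
(dg\wedge B^c+B\wedge d^cg)^2=2\,dg\wedge B\wedge d^cg\wedge B^c .
\]
Expanding $d\Gamma$, we thus obtain the Bochner type identity
\begin{equation}\label{eq:bochner}
\Xi^2=d\Gamma+2g\,dd^cg\wedge B\wedge B^c-2g\,dB\wedge d^cg\wedge B^c .
\end{equation}
If $B=dv$ and $f=gv$, then $\Xi=dd^cf-v\,dd^cg$, and
\begin{equation}\label{eq:gamma}
\begin{split}
\Gamma&=\Gamma'+d(v\,d^cg\wedge d^cf),\\
\Gamma'&=d^cf\wedge dd^cf-2v\,d^cf\wedge dd^cg+v^2d^cg\wedge dd^cg .
\end{split}
\end{equation}

\begin{proposition}\label{prop:conj}
There exist $v_j\in C^\infty(V\setminus Y)$, a $1$-form $\beta_1\in L^2(V)$, and a function $G\in W^{1,2}_{\rm loc}(V\setminus Y)$ vanishing outside $V'$, such that $\psi\,dv_j\to\beta_1$ in $L^2(V)$ and
\[
dG=\psi\beta^c,\qquad\text{where }\beta=\psi\eta+\beta_1 .
\]
\end{proposition}

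\begin{proof}
\emph{Step 1: the approximate problem.}
Fix $t\ge2$. Choose a smooth convex function $\tau$ on $[0,\infty)$ such that $\tau(s)=s$ for $s\le t/2$, $\tau''\ge1/t$ on $[t,2t]$, $\tau''=0$ on $[3t,\infty)$, and $\tau'\le4$. Choose $\vartheta$ decreasing from $1$ to $0$ on $[t,2t]$, with $|\vartheta'|\le2/t$.

Put $g_0=\tau(\psi)$ and $A_0=\vartheta(\psi)\eta$. By Lemma \ref{lem:poles}, the number
\[
E=\inf\bigl\{\|g_0(A_0+dv)\|^2\;\big|\;v\in C_c^\infty(V\setminus Y)\bigr\}
\]
is finite. Choose $v^0\in C_c^\infty(V\setminus Y)$ and then $\delta\in(0,1/t)$ such that
\begin{equation}\label{eq:compet}
\|(g_0+\delta)(A_0+dv^0)\|^2<E+1/t .
\end{equation}
With $u=u_k$ from Lemma \ref{lem:smooth}, put $g=\tau(u)+\delta$ and $A=\vartheta(u)\eta$. From now on $k$ is large in terms of $t$ and $\delta$, while the constants $C$ are independent of $t,\delta,k$.

For $v\in C_c^\infty(V\setminus Y)$ and $f=gv$ we have
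\[
\|g\,dv\|^2=\|df\|^2+\int\frac{\Delta g}{g}f^2 .
\]
Near $Y$, the function $g$ is affine in $\ell$. So $\Delta g/g$, computed on $V\setminus Y$, is bounded, and it is $\ge-C/(k\delta)$ by Lemma \ref{lem:smooth} $(c)$. Also, $Y$ has zero capacity. By Poincar\'e's inequality, the completion of $C_c^\infty(V\setminus Y)$ for the norm $\|g\,dv\|$ is thus $\{f/g\mid f\in W^{1,2}_0(V)\}$.

Let $v=f/g$ minimize $\|g(A+dv)\|$ in this space, and put $B=A+dv$. Then ${\rm div}(g^2B)=0$ on $V\setminus Y$, which means $\Xi\wedge\omega^{n-1}=0$. Moreover
\[
\Delta f-\frac{\Delta g}{g}f=-g^{-1}{\rm div}(g^2A)\quad\text{on }V,
\]
and the right side is smooth and vanishes near $Y$. Hence $f$ is smooth off $Y$ and belongs to $W^{2,p}_{\rm loc}(V)$ for all $p<\infty$. Since $\|g\,dv\|^2=-\int g^2\langle A,dv\rangle$, Lemma \ref{lem:osc} with $w=(\tau+\delta)^2\vartheta$ gives
\begin{equation}\label{eq:apriori}
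\|g\,dv\|\le C .
\end{equation}

The forms $A$ are supported in $\{\psi\le2t+1\}$, where $\eta\in L^2$. By dominated convergence and \eqref{eq:compet}, we have $\|gB\|^2<E+1/t$ for large $k$, and $\|g_0(A-A_0)\|\to0$ as $k\to\infty$. Moreover $g\ge g_0+\delta/2$ for large $k$. Hence $\|g_0B\|^2\ge E-o(1)$, and
\begin{equation}\label{eq:floor}
\delta^2\|B\|^2\le4\bigl(\|gB\|^2-\|g_0B\|^2\bigr)\le 8/t .
\end{equation}

\emph{Step 2: the Bochner estimate.}
We have $dB=\vartheta'(u)\,du\wedge\eta$ and $dd^cg=\tau''du\wedge d^cu+\tau'dd^cu$. Let $\Sigma=\{t\le u\le2t\}$. On $\Sigma$ we have $g\tau''\ge1$ and $g|\vartheta'|\le C$. By \eqref{eq:wedge},
\[
|\Xi^{2,0}|\le C\one_\Sigma|\del u\wedge b|,\qquad
|g\,dB\wedge d^cg\wedge B^c\wedge\Omega|\le C\one_\Sigma|\del u\wedge b|\,|\del u\wedge B^{1,0}| .
\]
Lemma \ref{lem:smooth} $(c)$ gives
\[
g\,dd^cg\wedge B\wedge B^c\wedge\Omega\ge\Bigl(c_n'\one_\Sigma|\del u\wedge B^{1,0}|^2-\frac{C}{k\delta}g^2|B|^2\Bigr)\omega^n .
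\]
Wedge \eqref{eq:bochner} with $\Omega$ and apply \eqref{eq:HR} to $\Xi^{1,1}$. After absorbing the mixed term we find
\begin{equation}\label{eq:pointwise}
c_n|\Xi^{1,1}|^2\omega^n\le-d\Gamma\wedge\Omega+C\Bigl(\one_\Sigma|\del u\wedge b|^2+\frac{g^2|B|^2}{k\delta}\Bigr)\omega^n .
\end{equation}

Fix $\varrho\in C_c^\infty(V)$ equal to $1$ near $\overline{V'}$. Let $\varrho_N=H(\ell/N)$, with $H$ as in Lemma \ref{lem:energy}, so that $\|d\varrho_N\|^2=O(1/N)$. Integrate \eqref{eq:pointwise} against $\varrho^2\varrho_N$.

Near $Y$ we have $B=dv$, so \eqref{eq:gamma} applies. There $df$, $v$ and $dd^cg$ are bounded, and $dd^cf\in L^2$. Also $v^2|dg|$ is bounded by a multiple of $|d\ell|/\ell^2$, which is in $L^2$. Thus $\Gamma'\in L^2$ near $Y$, and
\[
\int d\varrho_N\wedge\Gamma\wedge\Omega=\int d\varrho_N\wedge\Gamma'\wedge\Omega\longrightarrow0\qquad(N\to\infty).
\]
On the support of $d\varrho$ we have $g=\delta$ and $dB=0$, so $\Gamma=\delta B^c\wedge\Xi^{1,1}$. The corresponding term is at most $C\delta\|B\|\,\|\varrho\,\Xi^{1,1}\|$. By \eqref{eq:floor} and Lemma \ref{lem:smooth} $(d)$, for large $k$ we conclude that
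\begin{equation}\label{eq:small}
\|\varrho\,\Xi^{1,1}\|^2\le\frac Ct+C\int_{\psi>t-1}|\del\psi\wedge b|^2 .
\end{equation}
By Lemma \ref{lem:energy}, the right side tends to $0$ as $t\to\infty$.

\emph{Step 3: the limit.}
For each integer $t$ choose $k$ so large that the above holds and $\int|u_k-\psi|\le2^{-t}$. Denote the resulting objects by $g_t,v_t,B_t,\Xi_t$. Then $g_t\ge\psi$. On each compact subset of $V\setminus Y$, we have $B_t=\eta+dv_t$ for large $t$, and $g_t\to\psi$ boundedly and almost everywhere.

By \eqref{eq:apriori}, along a subsequence $g_tdv_t$ converges weakly in $L^2(V)$ to some $\beta'$. Then $\psi\,dv_t$ converges weakly to $\beta_1=\one_{\psi>0}\beta'$. By Mazur's lemma, suitable convex combinations of the $v_t$ give the required functions $v_j$.

The forms $g_t^2B_t^c$ converge weakly in $L^2_{\rm loc}(V\setminus Y)$ to $\gamma=\psi\beta^c$, which vanishes outside $V'$. Since $(d(g_t^2B_t^c))^{1,1}=g_t\Xi_t^{1,1}$, the estimate \eqref{eq:small} gives $(d\gamma)^{1,1}=0$ on $V\setminus Y$. Therefore $(d\gamma)^{2,0}$ is holomorphic. It vanishes on an open set, so $d\gamma=0$.

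Finally, $V\setminus Y$ retracts onto the connected collar $V\setminus\overline{V'}$, on which $\gamma=0$. Hence $\gamma=dG$ with $G=0$ on this collar.
\end{proof}

Let $F$ be a nondecreasing piecewise linear function with finitely many pieces. Note that $\beta=0$ almost everywhere on $\{\psi=0\}$, and hence on each level set of $G$. By Proposition \ref{prop:conj},
\begin{equation}\label{eq:closed}
(\eta+dv_j)\wedge dF(G)\longrightarrow F'(G)\,\beta\wedge\beta^c\quad\text{in }L^1_{\rm loc}(V\setminus Y).
\end{equation}
The left side is closed. So for each $c>0$,
\[
R_c=\one_{0<G<c}\,\beta\wedge\beta^c
\]
is a closed positive $(1,1)$-current on $V\setminus Y$, vanishing outside $V'$.

\subsection{Analysis on transversal discs}\label{ss:slices}
A \emph{test polydisc} is a set $U=U'\times\Delta_0$, in holomorphic coordinates $(x,\zeta)$ defined on a larger polydisc in $V$, such that $\Delta_0$ is a disc and $\overline{U'}\times\del\Delta_0$ does not meet $Y$. Choose finitely many of them so that each point of $Y$ lies in $n$ test polydiscs whose discs have linearly independent directions at that point. We assume that $s_1$ is so large that none of the sets $\overline{U'}\times\del\Delta_0$ meets $\overline{V'}$.

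\begin{proposition}\label{prop:lower}
$G\ge1$ almost everywhere on a neighborhood of $Y$.
\end{proposition}

\begin{proof}
Fix a test polydisc. For almost every $x$, the slice $\{x\}\times\Delta_0$ meets $Y$ transversally in a finite set $Z$ of regular points. Let $m_p$ be the multiplicity of $D$ at $p\in Z$. The sum $\sum m_p$ is independent of $x$, and $Z$ lies in a fixed compact subset of $\Delta_0$.

After passing to a subsequence of the $v_j$, Fubini's theorem shows that the conclusions of Proposition \ref{prop:conj} hold on almost every slice, and that $e^{-4\vp}$ is integrable on it. We work on such a slice, where $G=0$ near $\del\Delta_0$. We only use circles which avoid $Z$ and on which $G$ is absolutely continuous.

By Weierstrass preparation, $\psi\le C+C\sum_{p\in Z}\bigl|\log|\zeta-p|\bigr|$. So for small $\rho$, uniformly in $x$,
\begin{equation}\label{eq:mean}
\text{the mean of }\psi^2\text{ on }|\zeta-p|=\rho\text{ is at most }C\log^2\rho .
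\end{equation}

\emph{Step 1: around each $p\in Z$ there are arbitrarily small circles on which $\min G$ is arbitrarily large.}
Write $\zeta=p+e^{-s+\sqrt{-1}\alpha}$, and use the metric $ds^2+d\alpha^2$. Then $\eta^c=m_p\,ds+O(e^{-s})$ and $dG=\psi^2\eta^c+\psi\beta_1^c$. The function $\epsilon(s)=\oint|\beta_1|^2d\alpha$ is integrable near $+\infty$.

On the slice, the Lelong number of $\vp$ at $p$ is less than $1/2$. So the mean of $\psi$ on the circle is at least $s/2$ for large $s$. Using \eqref{eq:mean}, the mean $\overline G(s)$ and the oscillation of $G$ on the circle satisfy
\[
\overline G'(s)\ge s^2/8-Cs\,\epsilon(s)^{1/2},\qquad \osc G\le Cs^2e^{-s}+Cs\,\epsilon(s)^{1/2}.
\]
Thus $\overline G(s)\ge cs^3$ for large $s$, with $c>0$. Now choose $s\to\infty$ with $\epsilon(s)\le1$.

\emph{Step 2: the flux formula.}
Let $\Delta_1\subset\Delta_0$ be a disc. Let $F$ be as in \eqref{eq:closed} and constant near $+\infty$, and suppose that $F(G)=0$ on $\del\Delta_1$. Remove from $\Delta_1$ the small discs given by Step 1, and apply Stokes' theorem to the left side of \eqref{eq:closed}. Let $j\to\infty$, and then shrink the small discs. We obtain
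\begin{equation}\label{eq:flux}
\int_{\Delta_1}F'(G)\,\beta\wedge\beta^c=2\pi F(+\infty)\sum_{p\in Z\cap\Delta_1}m_p .
\end{equation}
Take $F(y)=\min(y-c,0)$ with $c=\min_{\del\Delta_1}G$. Then \eqref{eq:flux} gives $dF(G)=0$, and hence the minimum principle
\begin{equation}\label{eq:min}
G\ge\min_{\del\Delta_1}G\quad\text{almost everywhere in }\Delta_1 .
\end{equation}
By Step 1 and \eqref{eq:min}, the slice of $R_3$ vanishes near $Z$. By \eqref{eq:flux} on $\Delta_0$, its mass is $6\pi\sum m_p$.

\emph{Step 3: a uniform bound.}
Integrating over $x$ and using $n$ independent directions, we see that $R_3$ has finite mass near $Y$. By (F2) it extends to a closed positive current with compact support in $V$.

Let $P$ be a local psh potential of $R_3$. On almost every slice, $P$ is harmonic near $Z$, and hence finite on $Z$. So $P\not\equiv-\infty$ on the components of $Y$, and $R_3$ restricts to a closed positive current on each $Y_\nu$. Since $\theta$ is exact on $V$,
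\[
2\pi\sum_\nu m_\nu\int_{Y_\nu}R_3|_{Y_\nu}\wedge\Omega=\int R_3\wedge\theta\wedge\Omega=0 .
\]
So all these restrictions vanish. Thus $P$ is pluriharmonic on each branch of $Y$, and in particular locally bounded on $Y$.

Jensen's formula now provides constants $\rho_0\in(0,1/2)$ and $C_1$, independent of the slice and of $p\in Z$, such that
\begin{equation}\label{eq:jensen}
\int_{|\zeta-p|<\rho_0}\log\frac{\rho_0}{|\zeta-p|}\;R_3\le C_1 .
\end{equation}

\emph{Step 4: conclusion.}
Put $\rho_1=\rho_0e^{-C_1}$. Suppose that $G<1$ on a subset of positive measure of $\{|\zeta-p|<\rho_2\}$, where $\rho_2<\rho_1$. By \eqref{eq:min}, we have $\min G<1$ on almost every circle $|\zeta-p|=\rho$ with $\rho_2<\rho<\rho_1$.

If $G\le2$ on such a circle, then \eqref{eq:flux} with $F(y)=\min(\max(y-2,0),1)$ shows that $R_3$ has mass at least $2\pi$ inside it. This contradicts \eqref{eq:jensen}. So $G$ takes all values in $[1,2]$ on the circle. Since $|dG|=\psi|\beta|$, the Cauchy--Schwarz inequality and \eqref{eq:mean} give
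\[
\oint_{1<G<2}|\beta|^2\,|d\zeta|\ge\frac{1}{C\rho\log^2\rho}.
\]
Inserting this in \eqref{eq:jensen}, we find
\[
\int_{\rho_2}^{\rho_1}\frac{\log(\rho_0/\rho)}{\rho\log^2\rho}\,d\rho\le CC_1 .
\]
The integral diverges as $\rho_2\to0$. Hence there is $\rho_2>0$, independent of the slice, such that $G\ge1$ almost everywhere within distance $\rho_2$ of $Z$. The points of $U$ lying within distance less than $\rho_2$ of $Y$ in their slice form a neighborhood of $Y\cap U$. This proves the proposition.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{thm:local}}
Assume $(ii)$. For a flat metric, $\ell=-\log|\sigma_D|$ is pluriharmonic on a punctured neighborhood of $Y$, where $\sigma_D$ is the canonical section. The sets $\{\ell>s\}\cup Y$ then give $(iv)$. Let $M$ be a smooth convex function which is constant up to a large value of its argument and has slope one near $+\infty$. Then $M(\ell)$, extended by that constant, defines a semi-positive metric on $[D]$. This gives $(i)$.

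If $(i)$ holds, then $-\log|\sigma_D|$ for a semi-positive metric satisfies $(iii)$. It remains to deduce $(ii)$ from $(iii)$ and from $(iv)$.

A compact curve in a surface has a K\"ahler neighborhood. Indeed, small transversal discs define a line bundle near the curve which is ample on it, and hence positive on a neighborhood. So we may assume that $X$ is K\"ahler.

Conditions $(iii)$ and $(iv)$ pass to the log resolution of Definition \ref{def:num}, which is K\"ahler near the preimage of $Y$. Conversely, a flat metric on the resolution induces a metric on $[D]$ whose local potentials are bounded and pluriharmonic off $Y$. These extend pluriharmonically across $Y$. We may therefore work in the setting of \S\ref{ss:setting}. Then $(iv)\Rightarrow(ii)$ is Proposition \ref{prop:green}.

Let $\psi_0$ be as in $(iii)$. Choose $V$ so small that $\psi_0$ is defined near $\overline V\setminus Y$. Then choose the test polydiscs and $s_1$ as in \S\ref{ss:slices}. Since $\psi_0$ is locally bounded above off $Y$ and unbounded near $Y$, the function $\psi=\max(\psi_0-s,0)$ is a weight for large $s$. Normalize it, and let $G$ be given by Proposition \ref{prop:conj}.

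By Proposition \ref{prop:lower}, the support $S$ of $R_1$ is a compact subset of $V\setminus Y$. Let $W$ be the component of $V\setminus S$ containing $Y$. The function $\min(\max(G,0),1)$ has zero differential outside $S\cup Y$. It equals $1$ near $Y$, and hence on the connected set $W\setminus Y$. It equals $0$ outside $V'$. Therefore $W\subset\overline{V'}\Subset V$. By (F4), $W$ is locally pseudoconvex, and Proposition \ref{prop:green} gives $(ii)$. \qed

\subsection{Proof of Theorem \ref{thm:compact}}
The case of curves is clear, so let $n\ge2$. Write $D=\sum D_i$ according to the connected components of $Y$. By \S\ref{ss:setting}, each $D_i$ is numerically trivial on its support. Applying Theorem \ref{thm:local} to each $D_i$ gives $(ii)\Rightarrow(i)$, and $(i)\Rightarrow(iii)$ is obvious.

Assume $(iii)$, and let $T\ne T_D$ be a closed positive current in $c_1(D)$. By the $\del\bar\del$-lemma, $2\pi(T-T_D)=dd^c\psi$, where $\psi+\log|\sigma_D|$ is quasi-psh for a smooth metric on $[D]$. So $\psi$ is psh on $X\setminus Y$, with at most logarithmic growth. If $\psi$ were bounded above, it would extend to a psh function on $X$. It would then be constant, and $T=T_D$. Hence $\psi$ is unbounded near the support of some $D_i$, say $D_1$. By Theorem \ref{thm:local}, $[D_1]$ is semi-positive.

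All the numbers $\int c_1(D_i)\wedge c_1(D_j)\wedge\Omega$ vanish. By the Hodge index theorem, each $c_1(D_i)$ is a positive multiple of $c_1(D_1)$. So each $[D_i]$ is semi-positive, and Theorem \ref{thm:local} gives $(ii)$. \qed

\subsection{Proof of Theorem \ref{thm:nonkahler}}
Flatness near $Y$ implies semi-positivity as above, and the case $n=1$ is clear. For the converse, let $\ell=-\log|\sigma_Y|$ and $\theta\ge0$ come from a semi-positive metric.

Take a K\"ahler form $\omega_Y$ on $Y$, and a smooth retraction $\pi$ onto $Y$ whose differential is complex linear along $Y$. The closed $2$-form $\omega=\pi^*\omega_Y+dd^c|\sigma_Y|^2$ is a positive $(1,1)$-form at the points of $Y$. Put $\Omega=\omega^{n-2}$. By continuity, the following hold on $\overline W$ for $W=\{\ell>s\}\cup Y$ with $s$ large.
\begin{itemize}
\item The $(n-2,n-2)$-part of $\Omega$ is strongly positive.
\item The operator $f\mapsto dd^cf\wedge\omega^{n-1}$ is elliptic.
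\item $P^2\wedge\Omega<0$ for every non-zero real $(1,1)$-form $P$ with $P\wedge\omega^{n-1}=0$.
\end{itemize}

Formula \eqref{eq:stokes} uses only $d\Omega=0$ and $\int_Y\theta\wedge\Omega=0$, so it remains valid. Apply it with $\Phi=-\ell$ and $u=\ell-s$. The left side is nonnegative, while the boundary integrand $-d^c\Phi\wedge\theta\wedge\Omega$ is nonpositive. Hence $d^c\Phi\wedge dd^c\Phi\wedge\Omega$ vanishes identically on $\del W$.

Now solve the Dirichlet problem $\theta_u\wedge\omega^{n-1}=0$, $u|_{\del W}=0$, and apply \eqref{eq:stokes} to this $u$. We get $\int_W\theta_u^2\wedge\Omega=0$, so $\theta_u=0$. \qed

\section{Examples and discussions}

\subsection{Consequences}
Let $Y$ be a smooth compact curve with $Y^2=0$ in a surface. Ueda's class $(\gamma)$ consists of the pairs for which $[Y]$ is flat along $Y$ formally, but not on any neighborhood \cite{U1}. By Theorem \ref{thm:local}, for every such pair, all psh functions of at most logarithmic growth on a punctured neighborhood are bounded above near $Y$. Moreover $Y$ has no fundamental system of locally pseudoconvex neighborhoods. It is unknown whether class $(\gamma)$ occurs in a compact surface; for elliptic curves it does not \cite{CFSTZ}. Theorem \ref{thm:compact} shows that any example in a compact K\"ahler surface has a rigid class.

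In the setting of Theorem \ref{thm:compact}, suppose that $[mD]|_Y$ is trivial for some $m>0$. Combining our result with \cite[Theorem 1.2]{K4}, we see that either $c_1(D)$ is rigid, or a multiple of $D$ is the pull-back of an effective divisor under a fibration onto a curve.

\subsection{On the hypotheses}
The dichotomy fails in numerical dimension two. On Grauert's ruled surface there is a nef and big line bundle with a Lipschitz semi-positive metric but no smooth one \cite{CX}. A multiple of it is effective, non-rigid and not semi-positive.

A growth condition is needed in Theorem \ref{thm:local} $(iii)$. For a nodal rational curve whose normal bundle has degree zero but is not unitary flat, Ueda \cite{U2} constructed psh functions growing like $|\log r|^a$ for every $a>2$.

Two questions are not settled here. We do not know whether growth $O(|\log r|^a)$ with $1<a<2$ suffices in Theorem \ref{thm:local} $(iii)$. Nor do we know whether Theorem \ref{thm:local} holds for $n\ge3$ when only $Y$ is K\"ahler; Theorem \ref{thm:nonkahler} covers the equivalence of $(i)$ and $(ii)$ for smooth $Y$.

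\begin{thebibliography}{CFSTZ}
\bibitem[BK]{BK} Z. B{\l}ocki and S. Ko{\l}odziej, On regularization of plurisubharmonic functions on manifolds, Proc. Amer. Math. Soc. 135 (2007), 2089--2093.
\bibitem[B]{B} M. Brunella, On K\"ahler surfaces with semipositive Ricci curvature, Riv. Mat. Univ. Parma 1 (2010), 441--450.
\bibitem[CFSTZ]{CFSTZ} Y. Chen, S. Filip, S. Sun, V. Tosatti and J. Zhang, Compact K\"ahler surfaces with semipositive anticanonical bundle, arXiv:2609.26716.
\bibitem[CX]{CX} Z. Chen and B. Xiao, Regularity of plurisubharmonic exhaustions and related problems, arXiv:2612.09791.
\bibitem[D]{D} J.-P. Demailly, Complex Analytic and Differential Geometry, online book, 2012.
\bibitem[DPS]{DPS} J.-P. Demailly, T. Peternell and M. Schneider, Compact complex manifolds with numerically effective tangent bundles, J. Algebraic Geom. 3 (1994), 295--345.
\bibitem[E]{E} G. Elencwajg, Pseudo-convexit\'e locale dans les vari\'et\'es k\"ahl\'eriennes, Ann. Inst. Fourier 25 (1975), 295--314.
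\bibitem[FS]{FS} J. E. Forn{\ae}ss and N. Sibony, Oka's inequality for currents and applications, Math. Ann. 301 (1995), 399--419.
\bibitem[GR]{GR} H. Grauert and O. Riemenschneider, K\"ahlersche Mannigfaltigkeiten mit hyper-$q$-konvexem Rand, in: Problems in Analysis, Princeton Univ. Press, 1970, 61--79.
\bibitem[K1]{K1} T. Koike, On the minimality of canonically attached singular Hermitian metrics on certain nef line bundles, Kyoto J. Math. 55 (2015); arXiv:1405.4698.
\bibitem[K2]{K2} T. Koike, Ueda theory for compact curves with nodes, Indiana Univ. Math. J. 66 (2017); arXiv:1507.00109.
\bibitem[K3]{K3} T. Koike, Holomorphic foliation associated with a semi-positive class of numerical dimension one, J. Differential Geom. 127 (2024), 1207--1243.
\bibitem[K4]{K4} T. Koike, Pluripotential geometry on semi-positive effective divisors of numerical dimension one, arXiv:2511.13903.
\bibitem[KO]{KO} T. Koike and N. Ogawa, On the neighborhood of a torus leaf and dynamics of holomorphic foliations, arXiv:1808.10219.
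\bibitem[KT]{KT} T. Koike and M. Takakura, Rigidity of pseudoconvex neighborhoods and Ohsawa--Takegoshi extension, arXiv:2610.29082.
\bibitem[LX]{LX} V. Lazi\'c and Z. Xie, Rigid currents in birational geometry, arXiv:2402.05807.
\bibitem[LY]{LY} N. Levenberg and H. Yamaguchi, The metric induced by the Robin function, Mem. Amer. Math. Soc. 92 (1991), no. 448.
\bibitem[NR]{NR} T. Napier and M. Ramachandran, Structure theorems for complete K\"ahler manifolds and applications to bundles of Lefschetz type, Geom. Funct. Anal. 5 (1995), 809--851.
\bibitem[SSV]{SSV} N. Sibony, A. Soldatenkov and M. Verbitsky, Rigid currents on compact hyperk\"ahler manifolds, arXiv:2303.11362.
\bibitem[U1]{U1} T. Ueda, On the neighborhood of a compact complex curve with topologically trivial normal bundle, J. Math. Kyoto Univ. 22 (1983), 583--607.
\bibitem[U2]{U2} T. Ueda, Neighborhood of a rational curve with a node, Publ. Res. Inst. Math. Sci. 27 (1991), 681--693.
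\end{thebibliography}

\end{document}
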